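\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\KG}{\operatorname{KG}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Krull--Gabriel dimension of domestic string algebras\\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laking, Prest and Puninski, conjectured by Schr\"oer, that a representation-infinite domestic string algebra has Krull--Gabriel dimension $n+2$, where $n$ is the length of a longest path in its bridge quiver. The proof uses only finite-dimensional modules and works over any field.
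\end{abstract}

\tableofcontents

\section{Introduction}

The Krull--Gabriel dimension $\KG(R)$ of a finite-dimensional algebra $R$, which goes back to Geigle \cite{Gei}, counts how many times one must factor out the objects of finite length in order to exhaust the category of finitely presented functors on $R$-modules. It is $0$ precisely in finite representation type (Auslander, see \cite[7.2.8]{Pre}), it is never $1$ \cite{Her,Kra98}, and it is $2$ for tame hereditary algebras \cite{Gei}.

String algebras supply the larger finite values, as was shown by Burke and Prest \cite{BP} and by Schr\"oer \cite{SchKG}; the dimension is undefined if the string algebra is not domestic \cite{SchKG}. In the domestic case Schr\"oer conjectured that $\KG(R)=n+2$, where $n$ is the length of a longest path in the bridge quiver. Puninski \cite{Pun} dealt with 1-domestic algebras, and Laking, Prest and Puninski \cite{LPP} proved the conjecture in general.

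The proof in \cite{LPP} starts from the classification of the indecomposable pure-injective modules and the absence of superdecomposable ones. These results come from \cite{PP}, which in turn rests on a long series of earlier works. Neighbourhood bases and Cantor--Bendixson ranks are then found for the string, Pr\"ufer, adic and generic points of the Ziegler spectrum. A recent geometric interpretation of the dimension \cite{Sar} also goes through that spectrum.

In this paper we prove the formula (Theorem \ref{main}) without using any infinite-dimensional module. The one substantial result that we quote is the Butler--Ringel list of finite-dimensional indecomposables. We do not reprove the finer results of \cite{LPP}, on the ranks and neighbourhoods of individual points.

The idea is to replace a functor $F$ by the numbers $\dim F(X)$. The indecomposables $X$ fall into families with at most $n+1$ integer parameters, the exponents of the bands, and $\dim F(X)$ is eventually linear in each parameter. The slopes are non-negative integers which are additive in $F$, and this accounts for one layer of the Krull--Gabriel filtration. When all slopes vanish, $\dim F(X)$ is eventually constant in each parameter. Its limit values, sorted by the number of parameters sent to infinity, account for the layers $0,\dots,n+1$. For the lower bound, a single chain of pp formulas is enough.

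Several ingredients are well known, and we include their short proofs. The combinatorics of Sections \ref{secalg} and \ref{secbridge} is due to Ringel \cite{Rin} and Schr\"oer \cite{SchRad}. The description of morphisms, Theorem \ref{hom}, is that of Crawley-Boevey \cite{CB89} and Krause \cite{Kra91}. The formulas of Section \ref{secpp} come from the functorial filtrations of \cite{GP,BR}, and bounding the dimension from below by chains of strings is the method of \cite{SchKG}. Additive integer-valued functions on functors are Crawley-Boevey's characters \cite{CB94}, and we use them much as multiplicities are used to bound Krull dimension by the degree of a Hilbert polynomial. What is new, as far as we know, is the counting argument for the upper bound (\ref{pump}, \ref{linear} and \ref{upper}).

\vspace{4pt}

Throughout, $K$ is an arbitrary field; in \cite{LPP} it is algebraically closed. Modules are finite-dimensional left modules, and $\dim$ means $\dim_K$. We refer to \cite{BR} for string algebras and to \cite{Pre} for functor categories.

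We begin with strings, bands and the bridge quiver, and go on to the modules and the morphisms between them. Section \ref{secdim} recalls the dimension and establishes the linear growth. Section \ref{secpp} sets up the pp formulas, and the two bounds are proved in Section \ref{seccomp}.

\section{The algebras}\label{secalg}

Let $R=KQ/I$ be a finite-dimensional {\bf string algebra}. Thus $I$ is generated by paths of length at least $2$; no vertex of $Q$ is the source, or the target, of three arrows; and for each arrow $\al$ at most one arrow $\be$ satisfies $\be\al\neq 0$ and at most one arrow $\ga$ satisfies $\al\ga\neq0$. Arrows are composed from right to left.

A {\bf letter} is an arrow (a direct letter) or the formal inverse of one. A {\bf string} is a walk $w=l_1\dots l_m$ in $Q$, of length $|w|=m\geq0$, which has no forbidden subword. The {\bf forbidden} words are the words $ll^{-1}$, the paths in $I$, and the inverses of those paths. When concatenating strings we will use the fact that a forbidden word containing both a direct and an inverse letter has length two.

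A {\bf band} is a string $b$ which begins with a direct letter, ends with an inverse letter, is primitive (not a proper power), and is such that $b^2$ is a string. If $xby$ is a string then so is $xb^ky$ for every $k\geq1$. The algebra is {\bf domestic} if it has finitely many bands. From now on we assume that $R$ is domestic and has at least one band. (An algebra without bands has finite representation type, and so has Krull--Gabriel dimension $0$.)

For example, the Kronecker algebra, with two parallel arrows $\al,\be$, has just the bands $\al\be^{-1}$ and $\be\al^{-1}$. The algebra $\Lambda_2$, given by
\[
\circ\ \underset{\al}{\overset{\be}{\rightrightarrows}}\ \circ\ \xrightarrow{\ \ga\ }\ \circ\ \underset{\eps}{\overset{\del}{\rightrightarrows}}\ \circ
\qquad\qquad \ga\be=0=\del\ga,
\]
has the bands $\al\be^{-1}$, $\eps\del^{-1}$ and their inverses.

\begin{lemma}[{\cite{Rin}}]\label{power}
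If $\be^{-1}\al$ is a string, then all strings which begin with $\al$ and end with $\be^{-1}$ are powers of one and the same band.
\end{lemma}
\begin{proof}
Any product of such strings is again one, since a forbidden subword crossing a junction would contain $\be^{-1}\al$. In particular the primitive root of each of them is a band. Take two of them, $z$ and $z'$, and put $p=z^{|z'|}$ and $q=z'^{\,|z|}$. If $p\neq q$ then the products of $m$ factors from $\{p,q\}$ are $2^m$ different powers of bands, all of the same length. For large $m$ this is impossible, as there are finitely many bands. So $p=q$, and $z,z'$ have the same primitive root.
\end{proof}

\section{The bridge quiver}\label{secbridge}

Fix a set $\mB$ which contains one representative of each class of bands under cyclic permutation. A string is {\bf band-free} if no member of $\mB$ is a substring of it. Let $b\neq b'$ be in $\mB$. As in \cite{SchRad,LPP}, a {\bf bridge} from $b$ to $b'$ is a band-free string $u$ such that $bub'$ is a string and such that there is no factorisation $u=u_1u_2$, with $|u_1|,|u_2|>0$, for which $u_1b''u_2$ is a string for some $b''\in\mB$. The {\bf bridge quiver} has vertex set $\mB$ and the bridges as its arrows. Over $\Lambda_2$, for instance, $\eps\ga$ is a bridge from $\eps\del^{-1}$ to $\al\be^{-1}$.

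\begin{lemma}\label{bridge}
Let $b\neq b'$ be in $\mB$.

\noindent (1) The bridge quiver has a path from $b$ to $b'$ if and only if $bub'$ is a string for some $u$.

\noindent (2) For any $u$ and all large $e$, the word $ub'^{\,e}$ is not a prefix of $b^\infty=bbb\dots$.

\noindent (3) The bridge quiver has no oriented cycle.
\end{lemma}
\begin{proof}
(1) The bands and bridges along a path concatenate to a string. For the converse we use induction on $|u|$, allowing $b=b'$ and paths of length $0$. Suppose that $b\neq b'$ and that $u$ is not a bridge. Then, for some $b''\in\mB$, either $u=u_1b''u_2$, or $u=u_1u_2$ with $|u_1|,|u_2|>0$ and $u_1b''u_2$ a string. In both cases $bu_1b''$ and $b''u_2b'$ are strings, because bands begin with a direct letter and end with an inverse one. As $|u_1|,|u_2|<|u|$, the induction hypothesis gives paths from $b$ to $b''$ and from $b''$ to $b'$.

(2) Otherwise $ub'^{\,\infty}=b^\infty$, and by primitivity $b'$ is a cyclic permutation of $b$.

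(3) A cycle through $b$ and $b'$ would give strings $bub'^{\,e}u'b$ for all $e\geq1$. These are powers of $b$ by \ref{power}, contradicting (2).
\end{proof}

We write $n$ for the length of a longest path in the bridge quiver. It does not depend on the choice of $\mB$, by (1) and because $b^2$ contains every cyclic permutation of $b$.

\begin{prop}\label{normal}
There are finitely many band-free strings. Every string can be written as
\[
c_0\,b_1^{k_1}\,c_1\cdots b_r^{k_r}\,c_r
\]
with $0\leq r\leq n+1$, $b_i\in\mB$, $k_i\geq1$ and the $c_i$ band-free.
\end{prop}
\begin{proof}
Since $R$ is finite-dimensional, runs of direct letters and runs of inverse letters in a string have bounded length. So a sufficiently long string contains some pair $\be^{-1}\al$ three times. By \ref{power} it then contains the square of a band, and hence a member of $\mB$. This proves the first statement.

Now take a string which is not band-free, and choose $b_1\in\mB$ with an occurrence starting as far to the left as possible. The part from the beginning of the first occurrence of $b_1$ to the end of the last is a power of $b_1$, by \ref{power}. What precedes it is band-free, and what follows it does not contain $b_1$. Repeating this with what follows, we reach an expression of the stated shape in which the $b_i$ are distinct. By \ref{bridge}(1) they lie on a path, so $r\leq n+1$.
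\end{proof}

\section{The modules}

We identify a string $l_1\dots l_m$ with its {\bf diagram}. This is a line with vertices $0,\dots,m$, lying over the vertices of $Q$ which the walk visits. It has an arrow labelled $\al$ from $i$ to $i-1$ if $l_i=\al$, and from $i-1$ to $i$ if $l_i=\al^{-1}$. Gluing together the two ends of a band $b$ gives a second kind of diagram, the {\bf cycle} $b^\circ$. In either kind, at most one arrow with a given label starts at each vertex, and at most one ends there. Isomorphisms of diagrams are required to preserve labels. Fix $\mB_0\subseteq\mB$ containing one band for each isomorphism class of cycles.

Given a diagram $\Gamma$ and a vector space $V$, we form a module $M(\Gamma,V)$ by placing a copy of $V$ at each vertex of $\Gamma$. An arrow $\al$ of $Q$ acts by the identity along each arrow labelled $\al$, and kills those copies of $V$ at which no such arrow starts. There is one modification: if $\Gamma=b^\circ$ then $V$ is to be a $K[T,T^{-1}]$-module, and the arrow given by the last letter of $b$ carries the action of $T$ in place of the identity. The {\bf string modules} and {\bf band modules} are, respectively,
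\[
M(w)=M(w,K)\qquad\text{and}\qquad M(b,p,k)=M\big(b^\circ,K[T]/(p^k)\big),
\]
where $w$ is a string, $b\in\mB_0$, $p\neq T$ is a monic irreducible polynomial, and $k\geq1$.

\begin{theorem}[{\cite[\S3]{BR}}]\label{list}
String and band modules are indecomposable, and every indecomposable $R$-module is isomorphic to one of them.
\end{theorem}

We arrange these modules into {\bf families} $X(k_1,\dots,k_r)$, where the $k_i$ range over the positive integers.
\begin{itemize}
\item Each choice of $r\leq n+1$, of $b_i\in\mB$ and of band-free $c_i$, such that $c_0b_1c_1\cdots b_rc_r$ is a string, gives a string family $M(c_0b_1^{k_1}c_1\cdots b_r^{k_r}c_r)$.
\item Each pair $(b,p)$ gives a band family $M(b,p,k_1)$, with $r=1$.
\end{itemize}
By \ref{normal} and \ref{list}, there are finitely many string families, and every indecomposable occurs in some family. It will not matter that it may occur more than once.

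\section{The morphisms}

\subsection{Graph maps}

The {\bf product} $\Gamma\times\Delta$ of two diagrams has as vertices the pairs $(i,j)$ of vertices lying over the same vertex of $Q$. Its arrows are the pairs of arrows with the same label. Call $(i,j)$ {\bf bad} if, for some label $\al$,
\begin{itemize}
\item an $\al$-arrow of $\Gamma$ ends at $i$ but no $\al$-arrow of $\Delta$ ends at $j$, or
\item an $\al$-arrow of $\Delta$ starts at $j$ but no $\al$-arrow of $\Gamma$ starts at $i$.
\end{itemize}
A {\bf good line} is a connected component of $\Gamma\times\Delta$ which is a line (possibly a single vertex) and has no bad vertex. Let $\langle\Gamma,\Delta\rangle$ be the number of good lines. In the usual language, a good line matches a factor substring of $\Gamma$ with an image substring of $\Delta$, and so defines a graph map.

\begin{lemma}\label{comp}
All components of $\Gamma\times\Delta$ are lines, unless $\Gamma$ and $\Delta$ are isomorphic cycles. In that case there is exactly one further component. It is the graph of the unique isomorphism, and it has no bad vertex.
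\end{lemma}
\begin{proof}
Both projections are injective on the arrows at any one vertex. Hence each component is a line or a cycle, and a trip round a cyclic component projects to trips, without backtracking, round $\Gamma$ and round $\Delta$. The word read on this trip is a power of the primitive word read round $\Gamma$, and also of that read round $\Delta$. These two words therefore agree, and the component is the graph of an isomorphism. Conversely, such a graph is a component without bad vertices.

Finally, $b^\circ$ has no non-trivial automorphism. A rotation would contradict primitivity, and a reflection would either reverse an arrow or fix a vertex, at which we would read $ll^{-1}$.
\end{proof}

\begin{theorem}[{\cite{CB89,Kra91}}]\label{hom}
For string or band modules $M(\Gamma,V)$ and $M(\Delta,W)$,
\[
\dim\Hom_R\big(M(\Gamma,V),M(\Delta,W)\big)=\langle\Gamma,\Delta\rangle\dim V\dim W+h,
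\]
where $h=\dim\Hom_{K[T]}(V,W)$ if $\Gamma$ and $\Delta$ are the same cycle, and $h=0$ otherwise.
\end{theorem}
\begin{proof}
A linear map $f$ which commutes with the vertex idempotents is a collection of linear maps $f_{ij}:V\to W$, one for each vertex of $\Gamma\times\Delta$. Consider the entry of the equation $f\al=\al f$ at a vertex $i$ of $\Gamma$ over the source of $\al$ and a vertex $j'$ of $\Delta$ over its target. If there are $\al$-arrows $i\to i'$ and $j\to j'$, it reads $f_{i'j'}t=t'f_{ij}$, where $t$ and $t'$ are the invertible maps on those arrows. If only the first arrow exists it reads $f_{i'j'}=0$, and if only the second exists it reads $f_{ij}=0$. If neither exists it is vacuous.

Thus the entries along a component determine one another, and they must vanish at bad vertices. A good line contributes $\Hom_K(V,W)$, and any other line contributes $0$. The cyclic component, if there is one, is the diagonal, and it contributes $\Hom_{K[T]}(V,W)$.
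\end{proof}

\subsection{Inserting a band}

The next lemma says that lengthening a long power of a band adds a fixed number of graph maps, whatever the rest of the string may be.

\begin{lemma}\label{pump}
Let $\Gamma$ be a diagram with $g$ vertices, $b$ a band, and $xby$ a string. For every $k\geq g$,
\[
\langle\Gamma,xb^{k+1}y\rangle=\langle\Gamma,xb^ky\rangle+\langle\Gamma,b^\circ\rangle .
\]
\end{lemma}
\begin{proof}
Put $\ell=|b|$, and let $\widetilde b$ be the diagram of $\dots bbb\dots$, with vertex set $\mathbb Z$. The product $\Gamma\times\widetilde b$ is obtained by unrolling $\Gamma\times b^\circ$, which has at most $g\ell$ vertices. So by \ref{comp} its components are as follows. Each line of $\Gamma\times b^\circ$ gives a sequence of copies of itself, one for each translation by a multiple of $\ell$; each copy has at most $g\ell$ vertices. Besides these there is at most one infinite line, which is invariant under translation by $\ell$ and has no bad vertex.

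Identify the block $b^k$ in $xb^ky$ with the interval $[0,k\ell]$ of $\widetilde b$. Over this block $\Gamma\times xb^ky$ agrees with $\Gamma\times\widetilde b$, and over its interior they have the same bad vertices. Each component of $\Gamma\times xb^ky$ projects isomorphically onto an interval of $xb^ky$. We sort the components according to this interval.

(a) \emph{The interval lies in the interior of the block.} The good components of this kind are the copies of good lines of $\Gamma\times b^\circ$ which fit into the interior. Since $k\ell\geq g\ell$, passing from $k$ to $k+1$ makes room for exactly one more copy of each line. So their number increases by $\langle\Gamma,b^\circ\rangle$.

(b) \emph{The interval contains the block.} The component has more than $g\ell$ vertices over the block, so there it follows the infinite line. Hence there is one such component if the infinite line exists, and none otherwise. Changing $k$ alters only the length of its middle part, which has no bad vertex. So whether it is good does not depend on $k$.

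(c) \emph{The interval meets exactly one of $x$ and $y$}, where the end vertices of the block count as vertices of $x$ and $y$. The part of the component over the block, if any, does not lie on the infinite line, so it reaches fewer than $g\ell$ steps into the block. These components, with their bad vertices, are therefore the same for $k$ as for $k+1$.

Adding the three counts gives the formula.
\end{proof}

\section{Functors and dimensions}\label{secdim}

\subsection{Krull--Gabriel dimension}

Let $\mF$ be the abelian category of finitely presented additive functors from finite-dimensional $R$-modules to abelian groups. Their values are finite-dimensional $K$-spaces, and exactness is tested objectwise. Put $\mF_{-1}=0$, and let $\mF_d$ be the Serre subcategory of those functors which have finite length in $\mF/\mF_{d-1}$. Then $\KG(R)$ is the least $d$ with $\mF_d=\mF$. (If there is no such integer one continues transfinitely, but we shall not need to.)

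We use three standard facts; see \cite{Aus} and \cite[Chs.~10, 12, 13]{Pre}.

\begin{itemize}
\item[(F1)] $F\in\mF_d$ if and only if there is a bound on the number of factors outside $\mF_{d-1}$ in finite chains of finitely presented subfunctors of $F$. This holds because finite chains of subobjects lift from $\mF/\mF_{d-1}$ to $\mF$.

\item[(F2)] A functor in $\mF_0$ vanishes on all but finitely many indecomposables. Indeed, a simple functor has the form $\Hom(X,-)/\operatorname{rad}(X,-)$ with $X$ indecomposable, and so vanishes on all other indecomposables.

\item[(F3)] For $F\in\mF$ there are modules $A,B,C$ such that, for all $X$,
\[
\dim F(X)=\dim\Hom(A,X)-\dim\Hom(B,X)+\dim\Hom(C,X).
\]
Indeed, $F$ is the cokernel of the map $\Hom(B,-)\to\Hom(A,-)$ induced by some morphism $A\to B$. If $C$ is the cokernel of that morphism, then $\Hom(C,-)$ is the kernel of the induced map.
\end{itemize}

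\subsection{Linear growth}

\begin{prop}\label{linear}
For each $F\in\mF$ there are an integer $k_0\geq 1$ and integers $a_b(F)$, for $b\in\mB$, with the following properties.

\noindent (1) If $xby$ is a string and $k\geq k_0$, then
\[
\dim F\big(M(xb^{k+1}y)\big)=\dim F\big(M(xb^ky)\big)+a_b(F).
\]

\noindent (2) For $b\in\mB_0$, the difference $\dim F\big(M(b,p,k)\big)-a_b(F)\,k\deg p$ is independent of $k$ for $k\geq k_0$. For all but finitely many $p$ it is zero for every $k$.
\end{prop}
\begin{proof}
The existence of such integers is a property of the function $X\mapsto\dim F(X)$ which is preserved by integer linear combinations. By (F3) and \ref{list} we may therefore assume that $F=\Hom(M(\Gamma,V),-)$ for a string or band module $M(\Gamma,V)$. Put $a_b(F)=\langle\Gamma,b^\circ\rangle\dim V$. Then (1) follows from \ref{hom} and \ref{pump}. The difference in (2) is the term $h$ of \ref{hom}. It is zero unless $M(\Gamma,V)=M(b,p,m)$ for some $m$, in which case it is $\min(k,m)\deg p$.
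\end{proof}

We call $a_b(F)$ the {\bf slope} of $F$ at $b$. By (1) it is the limit of $\dim F(M(b^k))/k$. Hence it is non-negative, and additive on short exact sequences of functors.

\section{Pp formulas}\label{secpp}

This section is needed only for the lower bound. Let $y=l_1\dots l_m$ be a string with $m\geq1$, visiting the vertices $s_0,\dots,s_m$ of $Q$. A {\bf $y$-sequence} in a module $M$ is a sequence $v_0,\dots,v_m$ with $v_i\in e_{s_i}M$, such that $v_{i-1}=\al v_i$ when $l_i=\al$, and $v_i=\al v_{i-1}$ when $l_i=\al^{-1}$. Let $\phi_y(M)$ be the space of first terms of $y$-sequences, and let $\psi_y(M)$ be the space of first terms of those with $v_m=0$.

These spaces are defined by pp formulas: they are obtained from the functors $M\mapsto e_sM=\Hom(Re_s,M)$ by finite sums, kernels and images. So $\psi_y\leq\phi_y$ are finitely presented subfunctors of the forgetful functor.

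\begin{lemma}\label{nest}
(1) If $yz$ is a string then $\psi_y\leq\psi_{yz}\leq\phi_{yz}\leq\phi_y$.

\noindent (2) If $y$ and $y'$ have the same first letter and neither is a prefix of the other, then $\phi_y\leq\psi_{y'}$ or $\phi_{y'}\leq\psi_y$.
\end{lemma}
\begin{proof}
(1) A $y$-sequence ending in $0$ can be prolonged by zeros, and a $yz$-sequence can be truncated.

(2) Let $u$ be the longest common prefix, and consider the two different letters which follow it in $y$ and $y'$. Suppose that $u$ ends with a direct letter $\ga$; the other case is dual. The two letters are not both direct, since at most one arrow $\al$ has $\ga\al\neq0$. They are not both inverse, since then three arrows would start at one vertex. So they are $\al$ and $\be^{-1}$, with $\ga\al\neq0$ and $\be\neq\ga$, whence $\be\al=0$. Replacing the last term of a $u\al$-sequence by $0$ therefore gives a $u\be^{-1}$-sequence. Thus $\phi_{u\al}\leq\psi_{u\be^{-1}}$, and (1) completes the proof.
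\end{proof}

\begin{lemma}\label{open}
Suppose that $y$ ends with an inverse letter and that $xy$ and $y\al$ are strings, where $\al$ is an arrow. Then $\phi_y/\phi_{y\al}$ is non-zero on $M=M(xy)$.
\end{lemma}
\begin{proof}
The basis vectors $z_0,\dots,z_m$ of $M$ which lie along $y$ form a $y$-sequence, so $z_0\in\phi_y(M)$. An arrow sends each basis vector to a basis vector or to $0$, and never sends two of them to the same basis vector. Hence, in any $y$-sequence $v_0,\dots,v_m$, the coefficient of $z_i$ in $v_i$ is independent of $i$. In particular, if $v_0=z_0$ then $v_m$ involves $z_m$.

The only arrow of the diagram at $z_m$ has label $\be$, where $\be^{-1}$ is the last letter of $y$, and $\be\neq\al$. So no element of $\al M$ involves $z_m$. Therefore $z_0\notin\phi_{y\al}(M)$.
\end{proof}

\section{Computing the dimension from the bridge quiver}\label{seccomp}

\subsection{The upper bound}

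Let $\mS$ consist of those $F\in\mF$ whose slopes are all zero. By \ref{linear}, each $F\in\mS$ has the following two properties.
\begin{itemize}
\item[(i)] $F$ vanishes identically on all but finitely many families.
\item[(ii)] There is $k_0$ such that, in every family, $\dim F(X(k_1,\dots,k_r))$ is unchanged when a parameter $k_i\geq k_0$ is increased.
\end{itemize}

A {\bf point} is a formal symbol $z=(X;k_1,\dots,k_r)$, where $X$ is a family with $r$ parameters and each $k_i$ is a positive integer or $\infty$. Its {\bf depth} is the number of entries $\infty$, and is at most $n+1$. For $F\in\mS$ define $F[z]$ to be $\dim F(X(k_1,\dots,k_r))$, with each $\infty$ replaced by a sufficiently large integer. This is well defined by (ii). It is a non-negative integer, and it is additive on short exact sequences in $\mS$.

\begin{prop}\label{upper}
$\mF_{n+2}=\mF$.
\end{prop}
\begin{proof}
For $-1\leq d\leq n+1$ let
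\[
\mS_d=\{F\in\mS : F[z]=0\text{ for all points $z$ of depth greater than }d\},
\]
and let $\mS_{n+2}=\mF$. By additivity and non-negativity, each $\mS_d$ is closed under subquotients in $\mF$. We have $\mS_{n+1}=\mS$. Also $\mS_{-1}=0$, because every indecomposable occurs in a family. For $F\in\mS_d$ put
\[
\chi_d(F)=\sum_{z\text{ of depth }d}F[z]\quad(0\leq d\leq n+1),\qquad\qquad
\chi_{n+2}(F)=\sum_{b\in\mB}a_b(F).
\]
The first sum is finite. For if $z$ has depth $d$ and a finite entry $k_i\geq k_0$, then replacing that entry by $\infty$ gives a point $z'$ of depth $d+1$, and $F[z]=F[z']=0$. By (i), only finitely many other points $z$ have $F[z]\neq0$.

So, for $0\leq d\leq n+2$, the function $\chi_d$ is additive on $\mS_d$ and takes non-negative integer values, and $\chi_d(F)=0$ exactly when $F\in\mS_{d-1}$.

We show by induction that $\mS_d\subseteq\mF_d$, the case $d=-1$ being clear. Take $F\in\mS_d$ and a finite chain of finitely presented subfunctors of $F$. A factor outside $\mF_{d-1}$ is outside $\mS_{d-1}$, so it contributes at least $1$ to $\chi_d(F)$. There are thus at most $\chi_d(F)$ such factors, and $F\in\mF_d$ by (F1). The case $d=n+2$ is the assertion.
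\end{proof}

\begin{example}
Over the Kronecker algebra, with $b=\al\be^{-1}$, we have $n=0$. The forgetful functor has slope $2$ at $b$, so it is not in $\mS_1$. The functor $F=\Hom(M(b,T-1,1),-)$ has both slopes zero. It has $F[z]=1$ at three points of depth $1$, and $F[z]=0$ at the others. These three points are the limits of the tube $M(b,T-1,k)$, of the preinjective family $M(\be^{-1}b^k\al)$, and of the same family read backwards. So $F$ has length at most $3$ in $\mF/\mF_0$.
\end{example}

\subsection{The lower bound}

Fix a path $b_0\to b_1\to\dots\to b_n$ in the bridge quiver.

\begin{prop}\label{lower}
If a string $y$ begins with $b_0$ and ends with $b_i$, then $\phi_y/\psi_y\notin\mF_{n-i+1}$.
\end{prop}
\begin{proof}
We work downwards from $i=n$. In that case put $y_k=yb_n^k$ for $k\geq0$. By \ref{nest}(1),
\[
\phi_y=\phi_{y_0}\geq\phi_{y_1}\geq\phi_{y_2}\geq\dots\geq\psi_y .
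\]
If $\al$ is the first letter of $b_n$ then $\phi_{y_{k+1}}\leq\phi_{y_k\al}$. So, by \ref{open}, the factor $\phi_{y_k}/\phi_{y_{k+1}}$ is non-zero on $M(b_0^jy_k)$ for every $j\geq0$. These modules are indecomposable and have different dimensions. By (F2) no factor lies in $\mF_0$, and by (F1) $\phi_y/\psi_y\notin\mF_1$.

Now let $i<n$, and let $u$ be the bridge from $b_i$ to $b_{i+1}$. Using \ref{bridge}(2), choose $e\geq1$ such that $ub_{i+1}^e$ is not a prefix of $b_i^\infty$, and put
\[
y_k=y\,b_i^k\,u\,b_{i+1}^e\qquad(k\geq0).
\]
By induction $\phi_{y_k}/\psi_{y_k}\notin\mF_{n-i}$. The strings $y_k$ first deviate from $yb_i^\infty$ at different positions, so none is a prefix of another. By \ref{nest}, the intervals $[\psi_{y_k},\phi_{y_k}]$ all lie inside $[\psi_y,\phi_y]$, and of any two of them one lies entirely below the other. Any finite number of them therefore occur as steps in a single chain between $\psi_y$ and $\phi_y$. By (F1), $\phi_y/\psi_y\notin\mF_{n-i+1}$.
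\end{proof}

Taking $y=b_0$ shows that $\mF_{n+1}\neq\mF$. Together with \ref{upper}, this gives the result.

\begin{theorem}\label{main}
Let $R$ be a representation-infinite domestic string algebra over any field, and let $n$ be the length of a longest path in its bridge quiver. Then $\KG(R)=n+2$.
\end{theorem}

A ring whose Krull--Gabriel dimension is defined has no superdecomposable pure-injective module, and the Cantor--Bendixson rank of its Ziegler spectrum equals that dimension; see \cite[\S\S7, 8]{Zie} and \cite[\S\S5.3, 7.3, 13.2]{Pre}. Moreover, a space with Cantor--Bendixson rank is $T_0$. So we recover the following results of \cite{PP,LPP}, the first of which was an input to the original proof of the theorem.

\begin{cor}
For $R$ as in \ref{main}, there is no superdecomposable pure-injective $R$-module, and the Ziegler spectrum of $R$ is a $T_0$ space of Cantor--Bendixson rank $n+2$.
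\end{cor}

\end{document}
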